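\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title[Approximate classification of potentials]
{Approximate classification of potentials under conjugacy and almost
isomorphism of Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how closely one potential can be carried to another,
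uniformly over all invariant measures, by a recoding of the underlying
Markov shift. For almost isomorphisms of mixing SPR shifts, the optimal
error is a distance between the two pressure functions. For automorphisms
of a mixing shift of finite type, the only obstructions come from finite
sets of periodic orbits. On a full shift the optimal error is the matching
distance between the unmarked periodic spectra. In particular, two
continuous potentials on a full shift are approximately conjugate if and
only if they have the same weighted zeta function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\em countable state Markov shift} is the set $X$ of bi-infinite paths
in a countable directed graph, with the left shift $\sigma$. We write
paths as sequences of edges. If the graph is finite, $X$ is a {\em shift
of finite type} (SFT). The entropy $h(X)$ is the supremum of the entropies
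of the invariant probability measures. An irreducible shift is {\em
strongly positive recurrent} (SPR) if the number of first return paths of
length $n$ to some vertex grows at an exponential rate smaller than
$h(X)$. Irreducible SFTs are SPR.

STANDING CONVENTION: Markov shifts are mixing and have finite positive
entropy.

Boyle, Buzzi and G\'omez \cite{BBG} proved that SPR shifts of equal
entropy are almost isomorphic, a countable state counterpart of the
theorem of Adler and Marcus \cite{AM}. In \cite{good} they found a class
of potentials which every almost isomorphism transports, along with their
equilibrium measures. This leaves the problem of classification. Given a
potential $f$ on $X$ and a potential $g$ on $Y$, can the almost
isomorphism be chosen to carry $f$ to $g$? The same question for
topological conjugacy is older.

Each question has a classical invariant. Almost isomorphism preserves the
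pressure function $t\mapsto P(tf)$. For Markov chains this is the
logarithm of Tuncel's beta function \cite{Tuncel}, whose role in finitary
coding is studied in \cite{Schmidt,MouatTuncel}. Conjugacy preserves more:
for each $n$, the unordered list of averages of $f$ over the orbits of
period $n$. Equivalently, it preserves the weighted zeta function. How
much such invariants determine is the subject of \cite{BPS,PW}. They do
not distinguish a potential from its time reversal, and Markov chains with
the same beta function need not even be finitely equivalent \cite{MT}.

In this paper we show that the two invariants solve the corresponding
{\em approximate} classification problems, the first for all SPR shifts
and the second for full shifts. In fact they give the exact distance
between equivalence classes. The model is Weyl's theorem that the distance
between the unitary orbits of two Hermitian matrices is the matching
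distance between their spectra. The potentials are arbitrary bounded
uniformly continuous functions with values in a finite dimensional space.
No genericity or arithmetic condition is needed.

The result for conjugacy is our main one. It concerns the action of the
automorphism group of an SFT on all invariant measures at once. The
closest earlier results are those of Boyle and Krieger \cite{BK} and of
Boyle, Lind and Rudolph \cite{BLR}. They produce automorphisms with a
prescribed action on finitely many periodic orbits, with no control on
other measures. We use those results, and show that the required control
can always be added.

Section \ref{sec:statement} contains the definitions and the two theorems.
In Section \ref{sec:matching} we match first return loops and prove the
theorem on almost isomorphism. Section \ref{sec:exchange} contains the
main construction, which turns a matching of loops into an automorphism.
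Short periodic orbits are treated in Section \ref{sec:periodic}, where the
proof of the main theorem is completed.

\section{Statement of results}\label{sec:statement}

Fix a finite dimensional real normed space $E$, and give $E^*$ the dual
norm. A {\em potential} is a bounded function $f:X\to E$ which is a
uniform limit of {\em locally constant} functions, that is, functions of
$x[-r,r]$ for some $r$. On an SFT this just means that $f$ is continuous.
Put
\[
 \|f\|_*=\sup_\mu\Big|\int f\,d\mu\Big|,\qquad
 P_f(t)=\sup_\mu\Big(h(\mu)+\int t(f)\,d\mu\Big)\quad(t\in E^*),
\]
with $\mu$ ranging over the invariant probabilities. On an SFT, $\|f\|_*$
is the uniform distance from $f$ to the continuous coboundaries. For
potentials on shifts of equal entropy, let
\[
 \delta_P(f,g)=\sup_{t\ne0}\frac{|P_f(t)-P_g(t)|}{|t|}.
\]

Following \cite{BBG}, a word $W$ is {\em magic} for a one-block code
$\pi:R\to X$ if two conditions hold. First, every point in which $W$
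occurs infinitely often in both directions lies in the image. Second, for
some integer $I$, an occurrence of any word $WCW$ at position $0$ of
$\pi x$ determines $x[I,I+|WC|-1]$. An {\em almost isomorphism} of $X$ and
$Y$ is a Markov shift $R$ with injective one-block codes $\pi_X:R\to X$
and $\pi_Y:R\to Y$, each having a magic word.

\begin{theorem}\label{thm:ai}
Let $f$ and $g$ be potentials on SPR Markov shifts $X$ and $Y$ of equal
entropy. Then
\[
 \inf\ \|g\circ\pi_Y-f\circ\pi_X\|_*=\delta_P(f,g),
\]
where the infimum is over all almost isomorphisms of $X$ and $Y$.
\end{theorem}

Now let $X$ be an SFT and let $\Aut(X)$ be its group of shift-commuting
homeomorphisms. For a periodic orbit $o$, let $|o|$ be its least period,
which we simply call its period. Let $f(o)$ be the average of $f$ over
$o$.

\begin{definition}
For potentials $f,g$ on $X$, set
\begin{align*}
 D(f,g)&=\inf_{\varphi\in\Aut(X)}\|g\circ\varphi-f\|_*,\\
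 D_N(f,g)&=\min_{\varphi\in\Aut(X)}\ \max_{|o|\le N}|g(\varphi o)-f(o)|,\\
 d_n(f,g)&=\min_{\pi}\ \max_{|o|=n}|g(\pi o)-f(o)|,
\end{align*}
where $\pi$ ranges over all permutations of the orbits of period $n$. We
call $f$ and $g$ {\em approximately conjugate} if $D(f,g)=0$.
\end{definition}

Note that $D$ is a pseudometric. Here is our main result.

\begin{theorem}\label{thm:main}
For continuous potentials $f,g$ on a mixing SFT,
\[
 D(f,g)=\sup_N D_N(f,g).
\]
On a full shift, $D(f,g)=\sup_n d_n(f,g)$.
\end{theorem}

The weighted zeta function
$\zeta_f(z,t)=\prod_o\big(1-z^{|o|}e^{|o|\,t(f(o))}\big)^{-1}$ carries the
same information as the multisets $\{f(o):|o|=n\}$, $n\geq1$. So the first
corollary is immediate.

\begin{cor}
Two continuous potentials on a full shift are approximately conjugate if
and only if they have the same weighted zeta function.
\end{cor}

Since $E$ is arbitrary, we also obtain the closure of the automorphism
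group in its action on the compact simplex $\mathcal M(X)$ of invariant
probabilities.

\begin{cor}\label{cor:affine}
Let $X$ be a full shift. A continuous affine map
$\mathcal M(X)\to\mathcal M(X)$ is a uniform limit of maps induced by
automorphisms if and only if, for every $n$, it permutes the measures
carried by orbits of period $n$. In particular, time reversal is such a
limit.
\end{cor}

\begin{cor}\label{cor:horseshoe}
Let $\Lambda,\Lambda'$ be hyperbolic basic sets of $C^2$ surface
diffeomorphisms, both conjugate to the full $k$-shift. The following are
equivalent.
\begin{enumerate}
\item For each $n$, the orbits of period $n$ in $\Lambda$ and in
$\Lambda'$ have the same multiset of pairs of Lyapunov exponents.
\item For each $a\in(0,1)$ there is a conjugacy $\Lambda\to\Lambda'$ which
is $a$-H\"older and has an $a$-H\"older inverse.
\end{enumerate}
\end{cor}

\begin{remark}
On a general mixing SFT, some permutations of periodic orbits are not
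induced by automorphisms \cite{KRW}. This is why $D_N$ appears in Theorem
\ref{thm:main}. We do not claim that the infima in the two theorems are
attained, and we do not address classification up to exact cohomology.
\end{remark}

Theorem \ref{thm:ai} follows from Proposition \ref{prop:match}. Theorem
\ref{thm:main} follows from Propositions \ref{prop:match},
\ref{prop:exchange} and \ref{prop:periodic}.

All the distances above are $1$-Lipschitz in $f$ and in $g$ for the
supremum norm. {\em In proving the theorems we may therefore assume that
$f$ and $g$ are locally constant.} For a word $w$, we write $f(w)$ for the
average of $f$ along an occurrence of $w$. It depends on the context only
up to $O(1/|w|)$, and for a closed path we use the periodic point.
Throughout, $0<\eps<1/2$, and the constant in $O(\eps)$ depends only on
$E$, $\sup|f|$ and $\sup|g|$.

\section{Matching}\label{sec:matching}

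A word $V$ is {\em unbordered} if two occurrences of it cannot overlap.
The lexicographically least rotation of a primitive word is unbordered, so
every word occurs in long unbordered words. A word or orbit is {\em
$V$-free} if $V$ does not occur in it. If $V$ is unbordered, every orbit
of period less than $|V|$ is $V$-free. A {\em $V$-loop} is a closed path
$Vu$ with $u$ a $V$-free word, possibly empty. Thus the $V$-loops are the
words read from one occurrence of $V$ to the next.

\begin{prop}\label{prop:match}
Let $f,g$ be locally constant potentials on an SPR shift $X$, let
$\delta\ge\delta_P(f,g)$, and let $\eps>0$. There is $n_0$ for which there
are arbitrarily long unbordered words $V$ with the following properties.
\begin{enumerate}
\item[(a)] There is a length preserving permutation $\gamma$ of the
$V$-loops such that $|g(\gamma\ell)-f(\ell)|\le\delta+\eps$ for all
$\ell$. The number of $V$-loops of length $n$ tends to infinity with $n$.
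\item[(b)] If $X$ is an SFT and $n\ge n_0$, there is an even permutation
$\pi$ of the $V$-free orbits of period $n$ such that
$|g(\pi o)-f(o)|\le\delta+\eps$ for all of them.
\end{enumerate}
\end{prop}

We first collect standard facts about the entropy spectrum
\[
 H_f(\alpha)=\inf_{t}\big(P_f(t)-t(\alpha)\big).
\]
It is concave and upper semicontinuous, with maximum $h=h(X)$. It is
nonnegative on the compact convex set
$\rot f=\overline{\{\int f\,d\mu\}}$, and equals $-\infty$ elsewhere.

\begin{lem}\label{lem:spectrum}
Let $X,f,g,\delta$ be as above, and fix two vertices.
\begin{enumerate}
\item For a closed ball $B$, the number of paths $w$ of length $n$ between
the two vertices with $f(w)\in B$ is at most
$\exp n(\max_BH_f+o(1))$. It is eventually zero if $B$ misses $\rot f$.
\item If $s<H_f(\alpha)$ and $\eps>0$, then for all large $n$ at least
$e^{ns}$ of these paths satisfy $|f(w)-\alpha|<\eps$.
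\item $H_f$ attains its maximum at a unique point $\alpha_f$.
\item For each $\beta\in\rot g$ there is $\alpha$ with
$|\alpha-\beta|\le\delta$ and $H_f(\alpha)\ge H_g(\beta)$. In particular
$|\alpha_f-\alpha_g|\le\delta$.
\item The set $\{H_f\ge s\}$ depends continuously on $s\in[0,h]$ in the
Hausdorff metric.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{Sarig}, $P_f(t)$ is the growth rate of $\sum_we^{n\,t(f(w))}$
over these paths. It is also the supremum of the pressures on finite
mixing subgraphs. The first fact and Chebyshev's inequality give (1). The
second reduces (2), by convex duality, to an SFT, where (2) is the usual
large deviation lower bound. Since $X$ is SPR, $P_f$ is differentiable at
$0$ in every direction \cite[Theorems 1.1 and 2.1]{CS}, and this gives
(3). For (4), take conjugates in $P_g(t)\le P_f(t)+\delta|t|$. Finally,
(5) follows from upper semicontinuity on one side and concavity on the
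other.
\end{proof}

\begin{proof}[Proof of \ref{prop:match}]
It suffices to obtain the bounds with $O(\eps)$ in place of $\eps$. Choose
$\tau\in(0,h)$ so that $\{H_f\ge h-\tau\}$ lies within $\eps$ of
$\alpha_f$, and so that $\{H_f\ge s\}$ and $\{H_f\ge s+\tau\}$ are
$\eps$-close whenever $0\le s\le h-\tau$. Require the same for $g$.

Call a path {\em $f$-typical} if its $f$-average is within $3\eps$ of
$\alpha_f$. Cover the set
$\{\alpha:|\alpha|\le\sup|f|,\ |\alpha-\alpha_f|\ge3\eps\}$ by finitely
many closed $\eps$-balls centered in it, and let $B_i$ be those which meet
$\rot f$. Then $s_i=\max_{B_i}H_f$ lies in $[0,h-\tau]$. By Lemma
\ref{lem:spectrum}(4) and the choice of $\tau$, there is $\beta_i$ within
$\delta+3\eps$ of every point of $B_i$ with $H_g(\beta_i)\ge s_i+\tau$.

Fix a vertex $a$ and a large $n_1$. Choose a set $\mathcal D_i$ of exactly
$\lceil e^{n_1(s_i+\tau/2)}\rceil$ closed paths at $a$ of length $n_1$,
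with $g$-averages within $\eps$ of $\beta_i$. Make the same choices with
$f$ and $g$ exchanged. Add one more set $\mathcal D_0$, consisting of two
closed paths at $a$ of length $n_1$. Each of these sets generates, by
concatenation, a compact subshift of entropy less than $h$. Hence some
word $V'$ of $X$ occurs in none of these subshifts.

Let $\mathcal U_i(n)$ consist of the paths of length $n$ formed by
concatenating words of $\mathcal D_i$ and appending a fixed closed path,
the padding, of length in $[n_1,2n_1)$. An imprimitive word is determined
by its first half and its period. So there is $n_0$ such that the
following hold for $n\ge n_0$ and $i\neq0$, and likewise with $f$ and $g$
exchanged.
\begin{itemize}
\item The paths in $\mathcal U_i(n)$ have $g$-averages within $O(\eps)$ of
$\beta_i$. They represent more than $e^{n(s_i+\tau/4)}$ orbits of period
$n$.
\item A closed path at $a$ of length $n$ which is not $f$-typical has its
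$f$-average in some $B_j$. Fewer than $e^{n(s_i+\tau/4)}$ such paths have
it in $\bigcup_{s_j\le s_i}B_j$. For an SFT this holds for all closed
paths together.
\end{itemize}

Take a long closed path at $a$ whose $(f,g)$-average is close to
$(\alpha_f,\alpha_g)$; it exists by Lemma \ref{lem:spectrum} for the
potential $(f,g)$. Insert four well separated copies of $V'$ and adjust
the length to be prime. Let $V$ be the least rotation, for an order in
which edges leaving $a$ come first. Then $V$ is an unbordered closed path
at $a$ with averages within $\eps$ of $\alpha_f$ and $\alpha_g$. It
contains three copies of $V'$ at mutual distances greater than
$2n_1+|V'|$.

For $u\in\mathcal U_i(n)$, the orbit of $u^\infty$ is $V$-free. This is
clear if $n<|V|$. Otherwise an occurrence of $V$ would meet at most two
paddings, whereas each occurrence of $V'$ must meet a padding.

Fix $n\ge n_0$. Let $\Omega$ be the finite set of $V$-free closed paths at
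$a$ of length $n$, or in case (b) the set of $V$-free orbits of period
$n$. Form a bipartite graph on two copies of $\Omega$ by joining $u$ to
$u'$ when $|g(u')-f(u)|\le\delta+O(\eps)$, with a suitable constant. Take
the left vertices which are not $f$-typical in order of increasing $s_i$,
and assign to each an unused element of the corresponding
$\mathcal U_i(n)$. The counts above show that this never fails. So one
matching covers these vertices. Symmetrically, another covers the right
vertices which are not $g$-typical. By the Mendelsohn--Dulmage theorem
\cite{MD}, a single matching covers both sets. The unmatched vertices on
the two sides are equally numerous and typical, so each left one is joined
to each right one. Thus there is a perfect matching.

This proves (b) except for parity. If $n_0$ is large, $\mathcal U_0(n)$
supplies two $V$-free orbits whose $g$-averages differ by at most $\eps$.
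We compose with their transposition if necessary.

For (a), permute the loops $Vu$ with $|u|\ge n_0$ according to the
matching, and fix those with $|u|<n_0$. Since
$|f(V)-g(V)|\le\delta+2\eps$, the bound holds once $V$ is long enough. The
loops $Vu$ with $u\in\mathcal U_0(n)$ give the last assertion of (a).
\end{proof}

\begin{proof}[Proof of \ref{thm:ai}]
For any almost isomorphism we have $P_{f\circ\pi_X}=P_f$ and
$P_{g\circ\pi_Y}=P_g$. Indeed, restricting to the points which see a given
word infinitely often does not change the pressure \cite[Lemma 3.2]{good}.
Hence $|P_f(t)-P_g(t)|\le|t|\,\|g\circ\pi_Y-f\circ\pi_X\|_*$, which is one
inequality.

For the other, take an almost isomorphism $(R,\pi_X,\pi_Y)$ given by
\cite{BBG}. The shift $R$ is SPR \cite[Proposition 3.4]{BBG}. Apply
Proposition \ref{prop:match}(a) to $f\circ\pi_X$ and $g\circ\pi_Y$, with
$\delta=\delta_P(f,g)$. Let $L$ be the Markov shift whose graph consists
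of one circuit of length $|\ell|$ for each $V$-loop $\ell$, the circuits
meeting only at a base vertex. Labeling this circuit by $\ell$, or by
$\gamma\ell$, gives two injective one-block codes $L\to R$ with magic word
$V$.

Compose the first code with $\pi_X$ and the second with $\pi_Y$. The
compositions have magic words: take a word $WCW$, with $W$ magic, which
forces an occurrence of $V$ in $R$. For this almost isomorphism, the sums
of the two potentials along a circuit differ by at most
$(\delta+2\eps)|\ell|$ when $V$ is long. By the ergodic theorem, their
difference has $\|\cdot\|_*$ at most $\delta+2\eps$.
\end{proof}

\section{Exchange}\label{sec:exchange}

From now on $X$ is an SFT. Fix $c$ such that any two vertices are joined
by a path of length $c$. The permutation $\gamma$ of Proposition
\ref{prop:match} moves loops of unbounded length, so it need not define a
continuous map of $X$. In this section we replace its action on long loops
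by a continuous one. The replacement needs a hypothesis on short periodic
orbits, and we make two definitions in order to state it.

\begin{definition}
An automorphism $\theta$ is {\em supported on a subshift $Z$ at depth $K$}
if, whenever $(\theta x)_0\ne x_0$, both $x[-K,K]$ and $(\theta x)[-K,K]$
are $Z$-words. The identity is supported on the empty subshift.
\end{definition}

\begin{definition}
Let $\cO$ be a finite set of periodic orbits and let $q:\cO\to\rot g$. For
large $\rho$, the potential $g[q,\rho]$ takes the value $q(o)$ at $x$ if
$x[-\rho,\rho]$ occurs in $o\in\cO$, and the value $g(x)$ otherwise. We
extend $q$ by $q(o)=g(o)$ for $o\notin\cO$.
\end{definition}

Fix an auxiliary Euclidean structure on $E$. For $s\le h$, let $\Pi_s$ be
the nearest point projection onto $\{H_f\ge s\}$. By Lemma
\ref{lem:spectrum}(5) there is $\tau=\tau(H_f,\eps)\in(0,h)$ such that
\begin{equation}\label{eq:tau}
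 |\Pi_s\alpha-\Pi_{s'}\alpha|\le\eps
 \qquad\text{for }\alpha\in\rot f\text{ and }|s-s'|\le10\tau .
\end{equation}

\begin{prop}\label{prop:exchange}
Let $f,g$ be functions of $x[-r,r]$, and let $\delta\ge\delta_P(f,g)$. Let
$Z$ be a subshift which is empty or has entropy less than
$\tau(H_f,\eps)$. Let $V$ be an unbordered word with $|V|>2c+r/\eps$.
Assume that
\begin{enumerate}
\item[(i)] deleting $c$ letters from each end of $V$ does not give a
$Z$-word;
\item[(ii)] some length preserving permutation $\gamma$ of the $V$-loops
satisfies $|g(\gamma\ell)-f(\ell)|\le\delta$ for all $\ell$.
\end{enumerate}
Then every large $K$ has the following property. Let $\theta$ be supported
on $Z$ at depth $K$, let $\cO$ be a set of $V$-free orbits of period less
than $K$, and let $q:\cO\to\rot g$. If
\begin{enumerate}
\item[(iii)] $|q(\theta o)-f(o)|\le\delta$ for every $V$-free orbit $o$ of
period less than $K$,
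\end{enumerate}
then $D(f,g[q,\rho])\le\delta+O(\eps)$ for all large $\rho$.
\end{prop}

The idea is as follows. The $V$-free words have entropy less than $h$, so
each long $V$-free word $w$ can be given many coded copies made of short
loops. We choose copies $w_1,\dots,w_k$ whose $f$-averages move in small
steps from $f(w)$ to a point near $g(w)$, and apply the cycle
\[
 w\to w_1\to\dots\to w_k\to w .
\]
All arrows but the last nearly preserve the $f$-average, and they end in
short loops, where $\gamma$ can be used. The last arrow already converts
an $f$-average to a $g$-average. This gradual interchange is borrowed from
Berg's technique in operator theory \cite{Berg}. The work lies in
performing the cycles by automorphisms, for which we use the marker method
\cite{BLR}.

The proof occupies the rest of this section. Write $p=g[q,\rho]$. We shall
choose constants in the order
\[
 \eta,\quad n_2,\quad b,\quad K_0,\quad K,\quad \rho,\quad M_1,\quad M .
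\]
Those up to $K_0$ do not depend on $\theta$, $\cO$ or $q$, and $K$ is any
integer with $K\ge K_0/\eps$. By (i), $\theta$ preserves the positions of
all occurrences of $V$.

\step{Complexity}
Let $h_V<h$ be the growth rate of the number of $V$-free words. Fix
$\eta\in(0,\tau)$ with $h_V+4\eta<h$. Let $C(w)$ be the prefix Kolmogorov
complexity of $w$ \cite{LV}, measured in natural units, and put
$\kappa(w)=C(w)/|w|$. We use it only for counting, through four facts. In
(C3) and (C4), words have length at least a constant $n_2$.
\begin{enumerate}
\item[(C1)] At most $e^s$ words have $C(w)\le s$.
\item[(C2)] $C(w_1\cdots w_k)\le\sum C(w_i)+O(k)$.
\item[(C3)] If $w$ is $V$-free then $\kappa(w)\le h_V+\eta$. For every $w$
there is $\alpha$ within $\eps$ of $f(w)$ with
$H_f(\alpha)\ge\kappa(w)-\eta$. The same holds for $g$.
\item[(C4)] $|\kappa((\theta z)[J])-\kappa(z[J])|\le2\tau$ for every
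$z\in X$ and every interval $J$.
\end{enumerate}
For (C3), describe $w$ by its length and its index in a computable list.
The lists are the $V$-free words, and the words whose average, for a
rational approximation of $f$, lies in a small rational cube. Their sizes
are bounded by the definition of $h_V$ and by Lemma \ref{lem:spectrum}(1).

For (C4), fix $l$ such that $Z$ has at most $e^{\tau l}-1$ words of length
$l$, and take $K_0\ge l$. Cut $J$ into pieces of length $l$. A piece
changed by $\theta$ is a $Z$-word before and after the change. So each of
the two words can be described from the other at cost $\tau|J|+O(1)$.

Let $\cG$ be a finite $\eps$-dense subset of $\rot f$; its elements are
{\em labels}. By convexity, any two labels are the ends of a {\em chain},
meaning a sequence of distinct labels with consecutive distances at most
$3\eps$. For a $V$-free word $w$ of length at least $n_2$, let $s(w)<h$ be
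the least multiple of $\eta$ which is at least $\kappa(w)+2\eta$. Put
\[
 a(w,j)=\Pi_{s(w)}(j)\qquad(j\in\cG).
\]
Consecutive labels of a chain give values $a(w,j)$ which differ by
$O(\eps)$. By \eqref{eq:tau},
\begin{equation}\label{eq:stable}
 |\kappa(w)-\kappa(w')|\le3\tau\quad\Longrightarrow\quad
 |a(w,j)-a(w',j)|\le\eps .
\end{equation}

\begin{lem}\label{lem:avail}
Let $K_0$ be large. Let $w$ be a $V$-free word of length at least $K_0/2$,
cut into at most $|w|/\sqrt{K_0}$ pieces $w_i$. Let $v_i$ be vectors of
norm at most $\max(\sup|f|,\sup|g|)$, and let $v=\sum|w_i|v_i/|w|$.
Suppose that for each piece of length at least $n_2$ there is $\alpha_i$
with
\[
 |\alpha_i-v_i|\le\xi,\qquad H_f(\alpha_i)\ge\kappa(w_i)-3\tau .
\]
Then $|a(w,j)-v|\le\xi+O(\eps)$ for some label $j$.
\end{lem}

\begin{proof}
For the shorter pieces take any $\alpha_i\in\rot f$. They fill a fraction
at most $n_2/\sqrt{K_0}$ of $w$. Let $\alpha=\sum|w_i|\alpha_i/|w|$. Then
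$|\alpha-v|\le\xi+\eps$, and $H_f(\alpha)\ge\kappa(w)-4\tau$ by concavity
and (C2). By \eqref{eq:tau}, $\Pi_{s(w)}$ moves $\alpha$ by at most
$\eps$. Take $j$ within $\eps$ of $\alpha$.
\end{proof}

Call a site $i$ of $x$ {\em special} if $x[i-\rho,i+\rho]$ occurs in an
orbit of $\cO$.

\begin{lem}\label{lem:target}
Let $\rho$ be large. Suppose $w=x[J]$ is $V$-free, $|J|\ge K_0/2$, and
either $|J|\ge\rho/2$ or $J$ has no special site. Then the average of $p$
along $x$ over $J$ is within $\delta+O(\eps)$ of some $a(w,j)$.
\end{lem}

\begin{proof}
Maximal intervals of special sites are at least $\rho$ apart, so at most
$3|J|/\rho$ of them meet $J$. Ignore those which meet $J$ in fewer than
$\sqrt\rho$ sites; this changes the average by $O(\rho^{-1/2})$. The
others cut $w$ into two kinds of pieces. A special piece has period less
than $K$, hence $\kappa\le\tau$, and it has a value $q(o)\in\rot g$. On
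the remaining pieces we use the average of $g$. By (C3) for $g$ and Lemma
\ref{lem:spectrum}(4), Lemma \ref{lem:avail} applies with
$\xi=\delta+\eps$.
\end{proof}

\step{Code words}
Consider the finitely many triples consisting of a type (I or II), a
multiple $s\in(0,h]$ of $\eta$, and a label $j$. By Lemma
\ref{lem:spectrum}(2), for large $n_1$ there are at least
$e^{n_1(s-\eta/2)}$ closed paths of length $n_1$ which begin with $V$ and
have $f$-average within $\eps$ of $\Pi_s(j)$. Call them data paths for the
triple.

Since $|V|>c$, there is a $V$-free periodic orbit, and so there are
arbitrarily long $V$-loops. Choose distinct $V$-loops longer than $2n_1$:
a header for each triple, and one trailer. A {\em code word} for a triple
consists of its header, a string of its data paths, a closed path
beginning with $V$ of length in $[n_1,2n_1)$, the trailer, and a final
$V$. For a large constant $b$, which we take greater than $10(|V|+c)$, the
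following hold.
\begin{itemize}
\item Distinct occurrences of code words are disjoint, or share just one
copy of $V$ at their ends.
\item Every subword of length $b$ of a code word contains $V$.
\item For all large $n$, the triple has at least $e^{n(s-\eta)}$ code
words of length $n$, and their $f$-averages are $\Pi_s(j)+O(\eps)$.
\end{itemize}
Take $K_0\ge 100b/\eps$, so large that the last statement holds for
$n\ge K_0/2$. Call a $V$-loop {\em short}, {\em medium} or {\em long}
according as its length is less than $K_0$, in $[K_0,M]$, or greater than
$M$. By (C1) we can make the following assignments, with distinct pairs
receiving distinct code words.
\begin{itemize}
\item To a medium loop $\ell=Vu$ and a label $j$, assign a code word
$[\ell,j]$ for $(\mathrm{II},s(u),j)$ with the length of $\ell V$.
\item To a $V$-free word $w$ with $K/2\le|w|\le M_1$ and a label $j$,
assign a code word for $(\mathrm I,s(w),j)$ of length $|w|-2c$. Attach at
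each end a {\em connector} of length $c$, depending only on the
corresponding end vertex of $w$, to get a path $\langle w,j\rangle$ with
the same end vertices as $w$. We call this path a {\em block}.
\end{itemize}
The $f$-averages of $[Vu,j]$ and $\langle w,j\rangle$ are $a(u,j)+O(\eps)$
and $a(w,j)+O(\eps)$. From now on, only the assigned code words count as
code words.

\step{Decoding}
Given $x\in X$, replace every $[\ell,j]$ by $\ell V$, and call the result
$x'$. It contains no code word of type II, and it has the same code words
of type I as $x$. The points with a given $x'$ correspond exactly to the
ways of giving each medium loop of $x'$ a {\em state} in $\cG\cup\{*\}$.
Here $*$ means that the loop is left uncoded.

Call an occurrence of a block in $x'$ {\em isolated} if no other code word
of type I comes within distance $2c$ of its code word. Isolated blocks are
pairwise disjoint. Replace every isolated $\langle w,j\rangle$ by $w$, and
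call the result $x''$. Both $x\mapsto x'$ and $x\mapsto x''$ are sliding
block codes.

We now define four automorphisms.

\step{The automorphism $\varphi_1$}
This applies $\theta$ to the decoded point. Start from $\theta(x'')$. On
each interval $J$ where $x'$ has an isolated block, with label $j$, insert
$\langle(\theta x'')[J],j\rangle$. Call the result $y'$. We claim that
$y'$ has no code word of type II, that its isolated blocks are exactly the
inserted ones, and that its medium loops occupy the same intervals as
those of $x'$.

Let $A$ be the union of the intervals occupied by the code words of the
isolated blocks of $x'$. Call a site outside $A$ {\em disturbed} if $x'$
and $y'$ differ there. Then $\theta$ changes $x''$ at some site within
distance $c$. So $x''$ and $\theta x''$ are $Z$-words on the
$(K-c)$-neighborhood of a disturbed site.

Consider an occurrence of $V$, in $x'$ or $y'$, which is not contained in
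$A$. It is disjoint from $A$, because $V$ is unbordered and code words
begin and end with $V$. After deletion of $c$ letters at each end it
misses the connectors too, so it then occurs in $x''$ or $\theta x''$. By
(i), it is at distance more than $K/2$ from all disturbed sites. Hence
$x'$ and $y'$ have the same occurrences of $V$ outside $A$. Since a code
word contains $V$ in every window of length $b$, they also have the same
code words other than those making up $A$, and they agree within distance
$c$ of these. The claim follows.

Give each medium loop of $y'$ the state of the corresponding loop for $x$.
This defines $\varphi_1x$, with $(\varphi_1x)''=\theta(x'')$. The same
construction for $\theta^{-1}$ gives the inverse map, so
$\varphi_1\in\Aut(X)$. By (C4) and \eqref{eq:stable},
\begin{equation}\label{eq:lift}
 \begin{gathered}
 \varphi_1\text{ changes the $f$-average of each isolated block,}\\
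 \text{and of each code word of type II, by }O(\eps).
 \end{gathered}
\end{equation}

\step{The automorphism $\varphi_2$}
Krieger's marker lemma (see \cite[Lemma 2.2]{Boyle}) gives a sliding block
rule which marks sites of each $z\in X$ as follows. Marked sites are at
least $K$ apart, and if no site of $(i-K,i+K)$ is marked then
$z[i-2K,i+2K]$ has period less than $K$. Thus a long unmarked interval
follows a single orbit of period less than $K$, except within $K$ of its
ends. Conversely, no site deep inside such a periodic stretch is marked,
since its translate by the period would be marked too. So for large $\rho$
there is no marked site within distance $3\rho/4$ of a special site.

Given $y\in X$, put $z=y''$. A {\em cell} is an interval $[m,m')$ between
consecutive marked sites of $z$, of length at most $M_1$. Its {\em
interior} $J$ is obtained by deleting $3b$ sites from each end. A cell is
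{\em active} if $z$ is $V$-free on it and one of the following holds:
\begin{itemize}
\item $y=z$ on the cell ({\em state $*$});
\item $y[J]=\langle z[J],j\rangle$, and $y=z$ on the rest of the cell
({\em state $j$}).
\end{itemize}
In every state, the only code word which can come within distance $b$ of
$J$ is that of the block on $J$. Any other would contain a $V$-free window
of length $b$, or would overlap that code word in more than one $V$. Hence
a block on $J$ is isolated, and changing the state affects no other code
word or block. It follows that {\em changing the states of active cells
changes neither $z$ nor the set of active cells.}

For an active cell put $w=z[J]$. Let $v^-$ be the average of $f$ along
$\theta^{-1}z$ over $J$, and let $v^+$ be the average of $p$ along $z$
over $J$. By (C3), (C4) and Lemmas \ref{lem:avail} and \ref{lem:target},
there is a chain $j_1,\dots,j_k$ with
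\begin{equation}\label{eq:chain}
 |a(w,j_1)-v^-|=O(\eps),\qquad |a(w,j_k)-v^+|\le\delta+O(\eps).
\end{equation}
Choose it as a function of $(w,v^-,v^+)$, and put $a_J=a(w,j_k)$. Let
$\varphi_2$ apply to the state of each active cell the cycle
\begin{equation}\label{eq:cycle}
 *\to j_1\to\dots\to j_k\to *,
\end{equation}
fixing the other states. The cycle depends only on a bounded window of
$z$, and $z$ is unchanged. Hence $\varphi_2\in\Aut(X)$.

\step{The automorphism $\varphi_3$}
A medium loop may be only partly filled by cells, so $\varphi_2$ does not
finish with it. Given $y$, let $Vu$ be a medium loop of $y'$, let $I$ be
the interval occupied by $u$, and put $z=y''$. Let $\mathcal J$ be the set
of interiors $J\subset I$ of those cells on which $z$ is $V$-free and
$y'=z$. Assign to each site of such a $J$ the vector $a_J$, and to every
other site $i\in I$ the vector $f(\sigma^i\theta^{-1}z)$. Let $v^-$ be the
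average of these vectors. Let $v^+$ be the average of $p$ along $y'$ over
$I$. {\em Both $v^-$ and $v^+$ depend only on $y'$, and not on the states
of the medium loops.}

The word $u$ agrees with $z[I]$ except for at most $c$ letters at each
end. Cut it into those two ends, the intervals of $\mathcal J$, and the
intervals in between. There are at most $2|I|/K+5$ pieces. On
$J\in\mathcal J$ we have $H_f(a_J)\ge\kappa(z[J])$, and to the intervals
in between we apply (C3) and (C4). So Lemma \ref{lem:avail} applies to
$v^-$ with $\xi=\eps$. Lemma \ref{lem:target} applies to $v^+$, because
the window around a special site is $V$-free.

Thus there is a chain satisfying \eqref{eq:chain} with $w=u$. Choose it as
a function of $(u,v^-,v^+)$. Let $\varphi_3$ apply the cycle
\eqref{eq:cycle} to the state of each medium loop. Since $y'$ is
unchanged, $\varphi_3\in\Aut(X)$.

\step{The automorphism $\varphi_4$}
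This replaces every short loop $\ell$ by $\gamma\ell$.

\step{The estimate}
Take $M_1$ so large that $\rho$ and the coding range of $\theta^{-1}$ are
less than $\eps M_1$, and take $M\ge M_1/\eps$. Fix $x\in X$ and put
\[
 y=\varphi_2\varphi_1x,\qquad \tilde y=\varphi_3y,\qquad
 z=y''=\theta(x'').
\]
Let $F_i=f(\sigma^i\tilde y)$ if $i$ lies in a short loop of $\tilde y$,
and $F_i=p(\sigma^i\tilde y)$ otherwise. Let $m_n$ be the number of sites
of the second kind in $[0,n)$. We claim that
\begin{equation}\label{eq:estimate}
 \Big|\sum_{0\le i<n}\big(F_i-f(\sigma^ix)\big)\Big|
 \le\delta m_n+O(\eps)n+\mathrm{const},
\end{equation}
with a constant independent of $x$ and $n$. Cut $\Z$ at the occurrences of
$V$ in $y'=\tilde y'$. There are three cases.

{\em Medium loops of $y'$.} Suppose the state in $y$ is a label $j$. Then
$\varphi_2$ did not affect the code word, and by \eqref{eq:lift} the
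$f$-average of $x$ there is $a(u,j)+O(\eps)$.

Suppose the state in $y$ is $*$. The cells defining $\mathcal J$ are then
active in state $*$. Before $\varphi_2$, each carried the last label of
its chain. By \eqref{eq:lift}, $x$ has $f$-average $a_J+O(\eps)$ on each
$J\in\mathcal J$. On the rest of $I$, except at its ends, $x$ agrees with
$\theta^{-1}z$. So the $f$-average of $x$ over the loop is
$v^-+O(\eps)=a(u,j_1)+O(\eps)$.

Now apply \eqref{eq:chain} and \eqref{eq:cycle}. If the state in
$\tilde y$ is a label, then $\tilde y$ consists there of short loops, and
its $f$-average is within $O(\eps)$ of that of $x$. If the state in
$\tilde y$ is $*$, it came from $j_k$. Then the $p$-average of $\tilde y$
is within $\delta+O(\eps)$ of the $f$-average of $x$.

{\em Long loops of $y'$, and infinite $V$-free stretches.} Here
$\tilde y=y=z$, except within $b$ of the ends. Every cell in this region
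is active in state $*$. As above, $x$ has $f$-average $a_J+O(\eps)$ on its
interior, and this is within $\delta+O(\eps)$ of the $p$-average of $z$.
The rest of the cell has relative length at most $6b/K$.

On an unmarked interval longer than $M_1$, the point $z$ follows a
$V$-free orbit $\theta o$ of period less than $K$, and $x$ agrees with
$\theta^{-1}z$. The two averages there are $q(\theta o)+O(\eps)$ and
$f(o)+O(\eps)$, and (iii) applies. What remains has length $O(M_1)$ at
each end of the region, and $M_1\le\eps M$.

{\em Short loops of $y'$.} Here $\tilde y=y=y'$. Consider first an
isolated block $\langle w,j\rangle$ of $y'$. Before $\varphi_2$, its
interval held the same block, or the block with the preceding label of a
chain, or the word $w$ itself. In the last case $j=j_1$, and $x$ agrees
there with $\theta^{-1}z$. In every case, \eqref{eq:lift} and
\eqref{eq:chain} show that the $f$-averages of $x$ and $\tilde y$ over the
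block differ by $O(\eps)$.

At any other site of a short loop of $y'$, the points $x$ and $\tilde y$
agree unless the site was disturbed by $\varphi_1$. Near a disturbed site
$z$ is $V$-free. So the copy of $V$ which begins the short loop must meet
an isolated block of $y'$. Hence there are at most $4K_0$ such sites for
each isolated block, and a block has length at least $K/2\ge K_0/(2\eps)$.
These sites, and the $r$ sites next to them, contribute $O(\eps)n$.

The remaining boundary terms involve $O(b)$ sites for each of the pieces
of length at least $K_0/2$ considered above. They also contribute
$O(\eps)n$. This proves \eqref{eq:estimate}.

Finally apply $\varphi_4$. Short loops contain no special site, so $p=g$
on them. By (ii), the sum of $p$ over $\gamma\ell$ is within
$(\delta+O(\eps))|\ell|$ of the sum of $f$ over $\ell$. Elsewhere the
special sites are unchanged, and $p$ changes only within distance $r$ of a
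short loop. With \eqref{eq:estimate} this gives, for
$\varphi=\varphi_4\varphi_3\varphi_2\varphi_1$,
\[
 \Big|\sum_{0\le i<n}\big(p(\sigma^i\varphi x)-f(\sigma^ix)\big)\Big|
 \le(\delta+O(\eps))n+\mathrm{const}.
\]
Hence $\|p\circ\varphi-f\|_*\le\delta+O(\eps)$, and Proposition
\ref{prop:exchange} is proved. \qed

\section{Periodic orbits}\label{sec:periodic}

It remains to supply the automorphism $\theta$. The order of quantifiers
in the next statement matters: $Z$ is chosen before $K$, as Proposition
\ref{prop:exchange} requires.

\begin{prop}\label{prop:periodic}
For every $\tau>0$ there is $N_0$ with the following property. Let $\pi$
be a period preserving permutation of the periodic orbits of $X$ which is
even on each period. Suppose $\pi$ moves finitely many orbits, none of
period at most $N_0$. Then there is a subshift $Z$, empty or of entropy
less than $\tau$, such that for every $K$ some automorphism supported on
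$Z$ at depth $K$ agrees with $\pi$ on all orbits of period less than $K$.
\end{prop}

We use the following known result.

\begin{theorem}[\cite{BK}, {\cite[Theorem 7.2]{BLR}}]\label{thm:blr}
Let $X$ be a mixing SFT. For all large $n$, any two orbits of period $n$
are exchanged by an automorphism which fixes every other orbit of period
at most $n$. For a full shift this holds for every $n\ge1$.
\end{theorem}

\begin{proof}[Proof of \ref{prop:periodic}]
By Proposition \ref{prop:match}(a) there is an unbordered word $Q$ with at
least three $Q$-loops of every large length. Choose $N_0>(\log3)/\tau$ so
that this and Theorem \ref{thm:blr} hold for all $n>N_0$. It suffices to
treat large $K$.

Fix $n>N_0$ and distinct $Q$-loops $\ell_0,\ell_1,\ell_2$ of length $n$.
They define three orbits $o_0,o_1,o_2$ of period $n$. Their concatenations
form a subshift $Z_n$ of entropy $(\log3)/n<\tau$. Given $m$ and
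$i\in\{1,2\}$, let $\iota_i$ be the involution which exchanges $\ell_0$
and $\ell_i$ at the center of every string of $2m+1$ consecutive $Q$-loops
from $\{\ell_0,\ell_i\}$. It is an automorphism supported on $Z_n$ at
depth $m$.

Let $m\ge K>n$, and consider the action on orbits of period less than $K$.
There $\iota_i$ moves only concatenations of $\ell_0$ and $\ell_i$. So
$o_0$ is the only orbit moved by both involutions. Their commutator is
therefore a $3$-cycle on $o_0,o_1,o_2$, and it fixes all other orbits of
period less than $K$.

Write $\pi$ as a product of $3$-cycles, each within one period $n>N_0$. By
Theorem \ref{thm:blr}, each is conjugate to the above $3$-cycle by some
$\psi\in\Aut(X)$ which depends on neither $K$ nor $m$. Let $Z$ be the
union of the finitely many subshifts $\psi(Z_n)$. The product of the
conjugated commutators agrees with $\pi$ on orbits of period less than
$K$.

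For large $m$, every factor $\psi\iota_i\psi^{-1}$ is supported on $Z$ at
depth $2K$. Such a factor preserves the set of $x$ for which $x[-K,K]$ is
a $Z$-word, and outside that set it does not change $x_0$. The same is
then true of the product, which is thus supported on $Z$ at depth $K$.
\end{proof}

\begin{proof}[Proof of \ref{thm:main}]
Put $\delta=\sup_ND_N(f,g)$. Clearly $D(f,g)\ge\delta\ge d_n(f,g)$ for all
$n$. Since $P_f(t)$ is the growth rate of $\sum_{|o|=n}e^{n\,t(f(o))}$, we
also have $\delta\ge\delta_P(f,g)$.

Fix $\eps$. Let $N_0$ be given by Proposition \ref{prop:periodic} for
$\tau=\tau(H_g,\eps)$. Increase it so that, for $n>N_0$, the number of
orbits of period $n$ exceeds the size of every $\eps$-separated subset of
$\rot g$. Replacing $g$ by $g\circ\psi$, for $\psi\in\Aut(X)$, changes
none of $D$, $\delta$ and $H_g$. So we may assume that
\[
 |g(o)-f(o)|\le\delta\qquad\text{whenever }|o|\le N_0 .
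\]

Now take $n_0$ and $V$ from Proposition \ref{prop:match}, with $V$ longer
than $n_0$ and $N_0$ and long enough for Proposition \ref{prop:exchange}.
For each $n$ there is an even permutation $\pi$ of the $V$-free orbits of
period $n$ with
\[
 |g(\pi o)-f(o)|\le\delta+\eps .
\]
For $n\le N_0$ we take the identity. For $N_0<n<n_0$ all orbits of period
$n$ are $V$-free. We then use $d_n\le\delta$, and correct the parity with
two orbits whose $g$-averages are within $\eps$. For the remaining $n$ we
use Proposition \ref{prop:match}(b).

Apply Proposition \ref{prop:exchange} with $\delta+\eps$ in place of
$\delta$, with $Z$ empty and with $\theta$ the identity. Fix a suitable
$K$. Let $\cO$ be the set of all $V$-free orbits of period less than $K$,
and let $q(o)=g(\pi o)$ on $\cO$. We obtain
\begin{equation}\label{eq:first}
 D(f,g[q,\rho])\le\delta+O(\eps)\qquad\text{for all large }\rho .
\end{equation}

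Next let $\pi'$ equal $\pi^{-1}$ on $\cO$ and the identity on all other
orbits. Then $q(\pi'o)=g(o)$ for every periodic orbit $o$. Let $Z$ be the
subshift given for $\pi'$ by Proposition \ref{prop:periodic}. It is a
proper subshift of $X$. So there is a long unbordered word $V_2$
satisfying (i) of Proposition \ref{prop:exchange}. We take $|V_2|>K$, so
that the orbits of $\cO$ are $V_2$-free.

Apply Proposition \ref{prop:exchange} again, now to the pair $(g,g)$, with
$\delta=0$, the word $V_2$, and $\gamma$ the identity. Fix a suitable
$K_2\ge K$. Proposition \ref{prop:periodic} gives $\theta$, supported on
$Z$ at depth $K_2$, which agrees with $\pi'$ on periods less than $K_2$.
Thus (iii) holds for the same $\cO$ and $q$, and
\begin{equation}\label{eq:second}
 D(g,g[q,\rho])=O(\eps)\qquad\text{for all large }\rho .
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, $D(f,g)\le\delta+O(\eps)$.
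Letting $\eps\to0$ gives $D(f,g)=\delta$.

On a full shift, Theorem \ref{thm:blr} and induction on the period show
that every period preserving permutation of the orbits of period at most
$N$ is induced by an automorphism. Hence $D_N=\max_{n\le N}d_n$, which
gives the second formula.
\end{proof}

\begin{proof}[Proof of \ref{cor:affine}]
Necessity holds because there are finitely many orbits of each period.
Conversely, let $\Phi$ be such a map and let $g:X\to\R^d$ be continuous.
The function $\mu\mapsto\int g\,d\Phi\mu$ is continuous and affine. So it
is uniformly within $\eps$ of $\mu\mapsto\int f\,d\mu$ for some continuous
$f$. Then $d_n(f,g)\le\eps$ for all $n$. By Theorem \ref{thm:main}, some
automorphism $\varphi$ satisfies
$|\int g\,d\varphi_*\mu-\int g\,d\Phi\mu|\le3\eps$ for all $\mu$. Since
$d$, $g$ and $\eps$ are arbitrary, $\Phi$ is a uniform limit of induced
maps.
\end{proof}

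\begin{proof}[Proof of \ref{cor:horseshoe}]
Identify both sets with the full shift. Let $f=(f^u,f^s)$ be the
logarithmic rates of expansion and contraction on $\Lambda$, taken
positive in an adapted metric. Define $g$ likewise on $\Lambda'$. Suppose
$[-m,n]$ is the maximal interval around $0$ on which two nearby points
$x,y$ agree. By bounded distortion, their distance in $\Lambda$ is
comparable to
\[
 \max\Big\{\exp\Big(-\sum_{0\le i<n}f^u(\sigma^ix)\Big),\
 \exp\Big(-\sum_{-m\le i<0}f^s(\sigma^ix)\Big)\Big\}.
\]
An automorphism changes $m$ and $n$ by bounded amounts. So if
$\|g\circ\varphi-f\|_*$ is small, then $\varphi$ and its inverse are
H\"older with exponent close to $1$. By Theorem \ref{thm:main}, (1)
implies (2).

Conversely, apply the same formula to points asymptotic to a periodic
orbit. It shows that a conjugacy as in (2) changes the exponents of that
orbit by factors in $[a,1/a]$. Each period has finitely many orbits, so
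letting $a\to1$ gives (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R. Adler and B. Marcus, {\em Topological entropy and
equivalence of dynamical systems}, Mem. Amer. Math. Soc. 20 (1979), no.
219.

\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling, {\em On a general
concept of multifractality: multifractal spectra for dimensions,
entropies, and Lyapunov exponents. Multifractal rigidity}, Chaos 7 (1997),
27--38.

\bibitem{Berg} I. D. Berg, {\em On approximation of normal operators by
weighted shifts}, Michigan Math. J. 21 (1974), 377--383.

\bibitem{Boyle} M. Boyle, {\em Lower entropy factors of sofic systems},
Ergodic Theory Dynam. Systems 3 (1983), 541--557.

\bibitem{BBG} M. Boyle, J. Buzzi and R. G\'omez, {\em Almost isomorphism
for countable state Markov shifts}, J. Reine Angew. Math. 592 (2006),
23--47.

\bibitem{good} M. Boyle, J. Buzzi and R. G\'omez, {\em Good potentials for
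almost isomorphism of countable state Markov shifts}, Stoch. Dyn. 7
(2007), 1--15.

\bibitem{BK} M. Boyle and W. Krieger, {\em Periodic points and
automorphisms of the shift}, Trans. Amer. Math. Soc. 302 (1987), 125--149.

\bibitem{BLR} M. Boyle, D. Lind and D. Rudolph, {\em The automorphism
group of a shift of finite type}, Trans. Amer. Math. Soc. 306 (1988),
71--114.

\bibitem{CS} V. Cyr and O. Sarig, {\em Spectral gap and transience for
Ruelle operators on countable Markov shifts}, Comm. Math. Phys. 292
(2009), 637--666.

\bibitem{KRW} K. H. Kim, F. Roush and J. Wagoner, {\em Automorphisms of
the dimension group and gyration numbers}, J. Amer. Math. Soc. 5 (1992),
191--212.

\bibitem{LV} M. Li and P. Vit\'anyi, {\em An introduction to Kolmogorov
complexity and its applications}, 3rd ed., Springer, 2008.

\bibitem{MT} B. Marcus and S. Tuncel, {\em The weight-per-symbol polytope
and scaffolds of invariants associated with Markov chains}, Ergodic Theory
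Dynam. Systems 11 (1991), 129--180.

\bibitem{MD} N. S. Mendelsohn and A. L. Dulmage, {\em Some generalizations
of the problem of distinct representatives}, Canad. J. Math. 10 (1958),
230--241.

\bibitem{MouatTuncel} R. Mouat and S. Tuncel, {\em Constructing finitary
isomorphisms with finite expected coding times}, Israel J. Math. 132
(2002), 359--372.

\bibitem{PW} M. Pollicott and H. Weiss, {\em Free energy as a dynamical
invariant (or can you hear the shape of a potential?)}, Comm. Math. Phys.
240 (2003), 457--482.

\bibitem{Sarig} O. Sarig, {\em Thermodynamic formalism for countable
Markov shifts}, Ergodic Theory Dynam. Systems 19 (1999), 1565--1593.

\bibitem{Schmidt} K. Schmidt, {\em Invariants for finitary isomorphisms
with finite expected code lengths}, Invent. Math. 76 (1984), 33--40.

\bibitem{Tuncel} S. Tuncel, {\em Conditional pressure and coding}, Israel
J. Math. 39 (1981), 101--112.

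\end{thebibliography}

\end{document}
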